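\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title{The Size of Depth-Universal Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A universal circuit can be programmed to compute the same function as any
given Boolean circuit of size $n$ and depth $d$. The two classical
constructions optimize one resource each. Valiant (1976) obtains the optimal
size $O(n\log n)$, with depth $O(n)$. Cook and Hoover (1985) obtain the
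optimal depth $O(d)$, for $d\geq\log n$, with size $O(n^{3}d/\log n)$. We
study how far the two goals are compatible.

We show that depth $O(d)$ is attainable with size $O(n^{1+\varepsilon})$, for
every $\varepsilon>0$, which determines the size exponent of depth-universal
circuits. More generally, for every $s\geq1$ and $d\geq\log n$, we give a
universal circuit of depth $O(sd)$ and size $O((n/d)^{1/s}\,n\log n)$. At one
end of this tradeoff, the optimal size $O(n\log n)$ is reached with depth
$O(d\log(2n/d))$.

We then prove that no monotone construction can remove the $\varepsilon$. A
monotone circuit of depth $s\log n$ which is universal for the OR-circuits of
size $n$ and depth $\log n$ must have size $n^{1+\Omega(1/s)}/\log^{3}n$.
Hence, at logarithmic depth, the monotone tradeoff is $n^{1+\Theta(1/s)}$.
The bound is unconditional, and it applies in particular to every universal
circuit that routes the wires of the simulated circuit through a network of
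switches.
\end{abstract}

\section{Introduction}

In circuit complexity, universal circuits play the role that universal
machines play in the theory of computation. A universal circuit $U(x,p)$ reads
some \emph{data} $x$ and a \emph{program} $p$, and for every circuit $C$ in a
given class there is a program that makes $U$ compute $C(x)$. Universal
circuits are a model of programmable hardware, and they are used in
cryptography to hide the function being evaluated~\cite{KS16,AGKS20}.

The two basic costs of a simulation are its size and its depth. Each of them
has been understood separately for forty years. In this work we consider them
together.

\paragraph{Motivation.}
Consider circuits of fan-in two, with $n$ gates and depth $d\geq\log n$. A
universal circuit for this class needs size $\Omega(n\log n)$, by counting.
Valiant~\cite{Val76} matched this bound, with a construction of depth $O(n)$.
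His leading constant has been reduced several times, down to $3n\log n$
multiplicative gates~\cite{KS16,ZYZL19,AGKS20,LYZ21}. These constructions
evaluate the gates one after the other, so the parallelism of the simulated
circuit is lost. Evaluating one layer at a time, with a routing network
between consecutive layers, gives size $O(dn\log n)$ and depth $O(d\log n)$.

Cook and Hoover~\cite{CH85} asked whether the overhead in depth can be made
constant while the size stays polynomial. They answered positively, with a
\emph{depth-universal} circuit of depth $O(d)$ and size $O(n^{3}d/\log n)$.
(See~\cite{BFGH08} for a discussion of both results and of their quantum
analogues.) To the best of our knowledge, this is still the best published
size for constant depth overhead, and no lower bound above $\Omega(n\log n)$
has been proved for any standard class of constructions. This leaves the
following question: how large must a depth-universal circuit be? In
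particular, can size and depth be optimal at the same time?

A related problem has been studied for networks of processors. Meyer auf der
Heide~\cite{MadH86} showed that a bounded-degree network with
$n^{1+\varepsilon}$ processors can simulate every bounded-degree network with
$n$ processors with constant slowdown. Meyer auf der Heide, Storch and
Wanka~\cite{MSW97} proved by counting that $\Omega(n\log n)$ processors are
needed, in a model where the host manipulates the states of the guest. Neither
result answers our question. A network repeats the same wiring at every step,
whereas a circuit has unbounded fan-out, layers of unknown widths, and wires
that skip many layers. Moreover, a universal circuit only has to produce the
right outputs, and may never compute the internal values of the simulated
circuit.

\paragraph{Universal circuits as ``templates''.}
It is convenient to forget the program inputs, and to view a universal circuit
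as a fixed wiring diagram whose gates are still to be chosen. We call such a
diagram a \emph{template}. The wiring of a circuit is arbitrary, and selecting
one wire out of $n$ takes depth $\log n$. Hence, a template cannot afford one
selection for each layer of the simulated circuit. The known
remedy~\cite{CH85,MadH86} is to unfold $\ell$ consecutive layers into
formulas, and to select only the leaves of these formulas. This divides the
routing delay by $\ell$ and multiplies the number of values to be routed by
$2^{\ell}$.

Our construction shows that $2^{\ell}$ is the only factor that has to be paid,
besides the $\log n$ required by counting. We pack the formulas into stages of
equal width, as in Brent's scheduling principle~\cite{Bre74}. The stages are
joined by parallel copies of a small network, built with Valiant's
recursion~\cite{Val76}, which carries values forward in time. Inside a stage,
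values are distributed by permutation networks~\cite{Ben65,Wak68}. The total
delay accumulated between the stages turns out to be linear in their number.

Our lower bound shows that a factor $2^{\Omega(\ell)}$ is unavoidable for
monotone templates. We simulate a random layered OR-circuit. Using the paths
of the Karchmer--Wigderson game~\cite{KW90}, we project the nodes of the
template onto the nodes of this circuit. If the template is small and shallow,
then a few of its nodes are joined by many short paths, and these paths
determine many random edges of the simulated circuit. This yields a
description of those edges which is too short to exist.

\paragraph{Summary of contributions.}
Our first result is a universal circuit of depth $O(sd)$ and size
$O((n/d)^{1/s}\,n\log n)$, for every $s\geq1$. For constant $s$, it reduces
the size of depth-universal circuits from $O(n^{3}d/\log n)$ to
$O(n^{1+\varepsilon})$, which is optimal up to the arbitrarily small
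$\varepsilon$. For $s=\log(2n/d)$, it has the optimal size $O(n\log n)$ and
depth $O(d\log(2n/d))$, which is never worse than Valiant's by more than a
constant factor. As in Valiant's construction, the program is computed from
the simulated circuit in polynomial time, and this computation is not charged
to $U$. When the simulated circuits are monotone, $U$ is monotone too.

Our second result is a matching lower bound for monotone universal circuits,
at $d=\lceil\log n\rceil$: depth $s\log n$ requires size
$n^{1+\Omega(1/s)}/\log^{3}n$. Thus, constant depth overhead forces a
polynomial blowup in size, and size $n\,\mathrm{polylog}\,n$ forces depth
overhead $\Omega(\log n/\log\log n)$. Both conclusions are tight. We make no
assumption on how the universal circuit works, other than monotonicity in the
data. In particular, no construction based on routing and recomputation can
be optimal in both size and depth.

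We do not decide whether a non-monotone construction can reach size
$n^{1+o(1)}$ with depth $O(d)$. Ruling this out would require a new lower
bound for unrestricted circuits (see Remark~\ref{rem:barrier}).

\paragraph{Paper organization.}
Section~\ref{sec:templates} defines universal circuits and templates, and
recalls the routing networks that we use. Section~\ref{sec:general} presents
the network that joins the stages (Lemma~\ref{lem:forward}) and the universal
circuit (Theorem~\ref{thm:upper} and Corollary~\ref{cor:upper}).
Section~\ref{sec:monotone} proves the monotone lower bound
(Theorem~\ref{thm:lower} and Corollary~\ref{cor:tight}). Logarithms are in
base~$2$, and we assume $n\geq4$.

\section{Circuits and templates}
\label{sec:templates}

\begin{defn}[Circuit]
A \emph{circuit} is a directed acyclic graph together with a list of
\emph{output} nodes, where repetitions are allowed. Each node is either an
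\emph{input}, with no predecessors, or a \emph{gate}, with two ordered (and
possibly equal) predecessors. Each gate is labeled with a function
$\{0,1\}^{2}\to\{0,1\}$. The \emph{size} is the number of gates. The
\emph{depth} of a node is the largest number of arcs on a path ending in it,
and the depth of the circuit is the largest depth of a node.

A circuit is \emph{monotone} if all its labels are monotone functions
(constants and projections included), and it is an \emph{OR-circuit} if all
its labels are $\lor$. The class $\C(n,d)$ contains the circuits with $n$
inputs, $n$ outputs, size at most $n$ and depth at most $d$.
\end{defn}

Circuits with fewer inputs or outputs are covered by ignoring some of them.

\begin{defn}[Universal circuit]
A circuit $U(x,p)$ is \emph{universal} for a class of circuits if, for every
$C$ in the class, there is a bit string $p_{C}$ such that $U(x,p_{C})=C(x)$
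for all $x$.
\end{defn}

\begin{defn}[Template, switch]
A \emph{template} is a circuit whose gates are not labeled. It \emph{supports}
a circuit $C$ if, under some labeling, it computes the same function as $C$.
It supports $C$ \emph{monotonically} if the labels can be chosen monotone. A
\emph{switch} is a gate of a template that we only ever label with one of the
two projections.
\end{defn}

\begin{prop}[Templates and universal circuits]
\label{prop:templates}
For every class of circuits with $n$ inputs and $n$ outputs, the following
hold.
\begin{enumerate}
\item[(a)] If a template of size $S$ and depth $\Delta$ supports all the
circuits of the class, then the class has a universal circuit of size $O(S)$
and depth $O(\Delta)$. If the template supports them monotonically, then this
universal circuit can be taken monotone.
\item[(b)] If the class has a monotone universal circuit of size $S$ and depth
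$\Delta$, then some template with at most $3S+2n$ nodes and depth at most
$\Delta+1$ supports all its circuits monotonically.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), replace each gate, with predecessors $y$ and $z$, by a constant-size
circuit that reads its truth table from four new program bits. In the monotone
case, use $p_{1}\lor(p_{2}\land y)\lor(p_{3}\land z)\lor(p_{4}\land y\land z)$.
For (b), at most $2S+n$ program inputs feed a gate or are outputs. Delete the
others, and replace each remaining one by a gate fed by a data input. This
gate will be labeled with a constant.
\end{proof}

The next statement is classical~\cite{Ofm65,Tho78}. Appendix~\ref{sec:apx}
derives it from permutation networks.

\begin{prop}[Connectors]
\label{prop:connector}
For every $r\geq2$ there is a template of switches, called a \emph{connector},
with $r$ inputs, $r$ outputs, size $O(r\log r)$ and depth $O(\log r)$, with
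the following property. For every map $f\colon\{1,\dots,r\}\to\{1,\dots,r\}$,
it can be labeled so that each output $j$ equals input $f(j)$.
\end{prop}

We also use K\H{o}nig's theorem: the edges of a bipartite multigraph of
maximum degree at most $W$ can be partitioned into $W$ matchings, in
polynomial time.

\section{General case}
\label{sec:general}

We begin with the network that carries values from one stage to a later one.
For integers $i,j\geq0$, let $h(i,j)$ be the least $h\geq0$ such that
$\lfloor i/2^{h}\rfloor=\lfloor j/2^{h}\rfloor$.

\begin{lem}[Forward network]
\label{lem:forward}
For every power of two $T$, there is a template of switches $\Lambda_{T}$,
with inputs $p_{0},\dots,p_{T-1}$, one extra dummy input, and outputs
$q_{0},\dots,q_{T-1}$, such that:
\begin{enumerate}
\item[(a)] it has size at most $\frac{5}{2}T\log T$ and depth at most
$3\log T$;
\item[(b)] if there is a path from $p_{i}$ to $q_{j}$, then $i<j$ and the path
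has at most $3h(i,j)$ arcs;
\item[(c)] for every injective partial map $\sigma$ on $\{0,\dots,T-1\}$ with
$\sigma(i)>i$, it can be labeled so that $q_{\sigma(i)}=p_{i}$ for all $i$ in
the domain of $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
In $\Lambda_{1}$, the output $q_{0}$ is the dummy input. For $T\geq2$, take
two copies $\Lambda'$ and $\Lambda''$ of $\Lambda_{T/2}$, which share the
dummy input. Write $[y,z]$ for a new switch with predecessors $y$ and $z$. For
each $0\leq b<T/2$, set
\[
p'_{b}=[p_{2b},p_{2b+1}],\quad p''_{b}=[p_{2b},p_{2b+1}],\quad
q_{2b}=[q'_{b},q''_{b}],\quad q_{2b+1}=\bigl[p_{2b},[q'_{b},q''_{b}]\bigr].
\]
This adds $5T/2$ switches and at most $3$ to the depth, which gives (a).

For (b), a path either is a single arc from $p_{2b}$ to $q_{2b+1}$, or it
crosses one of the two copies from position $\lfloor i/2\rfloor$ to position
$\lfloor j/2\rfloor$. In the second case, by induction,
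$\lfloor i/2\rfloor<\lfloor j/2\rfloor$ and the length is at most
$3+3h(\lfloor i/2\rfloor,\lfloor j/2\rfloor)=3h(i,j)$.

For (c), the pairs $(i,\sigma(i))=(2b,2b+1)$ use the direct arcs. Every other
pair gives an edge from $\lfloor i/2\rfloor$ to the larger index
$\lfloor\sigma(i)/2\rfloor$. These edges form a bipartite multigraph of
maximum degree at most $2$, so they split into two matchings. By induction, we
can route one matching through $\Lambda'$ and the other through $\Lambda''$.
\end{proof}

A single trip through $\Lambda_{T}$ may be long, but consecutive trips are
short on average. Indeed, let $0\leq i_{0}<i_{1}<\dots<i_{r}<T$. For each
$h\geq0$, the value $\lfloor i_{t}/2^{h}\rfloor$ changes fewer than $T/2^{h}$
times along this sequence. Summing over $h$, we get
\begin{equation}
\sum_{t=0}^{r-1}h(i_{t},i_{t+1})\leq2T.\label{eq:amortized}
\end{equation}

Next, we put the simulated circuit in a form whose shape does not depend on
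the widths of its layers.

\begin{lem}[Decomposition into groups]
\label{lem:groups}
Let $C\in\C(n,d)$ and $1\leq\ell\leq d\leq n$, and set $B=\lceil d/\ell\rceil$
and $w=\lceil n/B\rceil$. The gates of $C$ can be partitioned into a sequence
of at most $2B$ groups, each of size at most $w$, with the following property.
Every gate is computed by a complete binary formula of height $\ell$, whose
leaves are inputs of $C$ or gates of earlier groups. If $C$ is monotone, so
are these formulas.
\end{lem}

\begin{proof}
For $1\leq b\leq B$, the $b$-th \emph{band} contains the $n_{b}$ gates whose
depth lies in $((b-1)\ell,b\ell]$. Unfold a gate of this band into a formula,
stopping at the nodes of depth at most $(b-1)\ell$. The formula has height at
most $\ell$, and we make it complete by adding projections and repeating
leaves. Split each band into $\lceil n_{b}/w\rceil$ groups, and order the
groups by band. Their number is at most $n/w+B\leq2B$.
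\end{proof}

\begin{thm}
\label{thm:upper}
For all integers $1\leq\ell\leq d\leq n$, there is a template of
\[
\text{size }O\bigl(2^{\ell}n(\ell+\log n)\bigr)\quad\text{and depth }
O\Bigl(d+\frac{d}{\ell}\log\frac{2n}{d}\Bigr)
\]
which supports every circuit in $\C(n,d)$, and supports the monotone ones
monotonically. The template and the labelings can be computed in time
polynomial in $n$ and $2^{\ell}$.
\end{thm}

\begin{proof}
Let $B$ and $w$ be as in Lemma~\ref{lem:groups}. Let $W=(2^{\ell}+1)w$, and
let $T$ be the least power of two with $T\geq4B$.

\emph{The template.} There are $T$ \emph{stages}, numbered from $0$, and $W$
copies of $\Lambda_{T}$, called \emph{lanes}. The dummy input of every lane is
identified with the first input of the template. Stage $i$ reads the node
$q_{i}$ of every lane, which gives it $W$ \emph{incoming} wires. It provides
the node $p_{i}$ of every lane, which gives it $W$ \emph{outgoing} wires. A
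stage consists of:
\begin{itemize}
\item a connector from the incoming wires to $2^{\ell}w$ \emph{leaf} wires;
\item $w$ complete binary trees of gates, of height $\ell$, built on the leaf
wires, whose roots are the \emph{results} of the stage;
\item a connector from the incoming wires and the results to the outgoing
wires.
\end{itemize}
Both connectors are obtained from Proposition~\ref{prop:connector} with
$r=2W$, by feeding the unused inputs with any incoming wire. In the first $B$
stages the trees are omitted, and the results are the $n$ inputs of the
template, at most $w$ per stage. The $n$ outputs of the template are fixed
results of the last $B$ stages, again at most $w$ per stage. By
Lemma~\ref{lem:forward}(b), a path can leave a stage only towards a later
one. Hence, the template is acyclic.

\emph{The labeling.} Let $C\in\C(n,d)$. Assign the groups of
Lemma~\ref{lem:groups}, in order, to the $T-2B\geq2B$ middle stages, and label
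the trees with the corresponding formulas. In the last $B$ stages, label each
output tree with projections, and require all its leaves to be the
corresponding output node of $C$. In this way, every node $y$ of $C$ is
\emph{produced} in one stage $i_{0}$, and it is \emph{required} on the leaf
wires of some stages $i_{1}<\dots<i_{r}$, all later than $i_{0}$. Create $r$
\emph{packets} for $y$, the $t$-th going from stage $i_{t-1}$ to stage
$i_{t}$.

A stage receives one packet for each distinct node that it requires, hence at
most $2^{\ell}w$ packets. It sends at most one packet for each node that it
requires or produces, hence at most $W$ packets. By K\H{o}nig's theorem, the
packets split into $W$ classes, in each of which no two packets have the same
sender or the same receiver. We route each class through its own lane, by
Lemma~\ref{lem:forward}(c). We label the first connector of each stage so that
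it copies every received value to all the leaves that require it. We label the
second connector so that it puts the value of every outgoing packet on the
lane of that packet. By induction on the stages, all packets and results carry
the right values. The only labels that are not projections come from $C$.

\emph{The costs.} We have $T<8B$ and $w\leq2n/B$, so $TW=O(2^{\ell}n)$. The
stages have total size $O(TW\log W)$ and the lanes have total size
$O(TW\log T)$. This gives the bound on the size.

A path visits stages in increasing order, and it has $O(\ell+\log W)$ arcs in
each of them. Between the stages it has at most $6T$ arcs in total, by
Lemma~\ref{lem:forward}(b) and~\eqref{eq:amortized}. It has at most $3\log T$
further arcs before its first stage, and as many after its last one. Hence,
the depth is $O(T(\ell+\log W))$. Finally, $T=O(d/\ell)$ and
$W\leq2^{\ell+2}\ell n/d$, so $\log W=O(\ell+\log(2n/d))$.
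\end{proof}

\begin{cor}
\label{cor:upper}
For $\log n\leq d\leq n$ and $s\geq1$, the class $\C(n,d)$ has a universal
circuit of depth $O(sd)$ and size $O((n/d)^{1/s}\,n\log n)$. In particular, it
has universal circuits of
\begin{enumerate}
\item[(a)] depth $O(d)$ and size $O(n^{1+\varepsilon})$, for every fixed
$\varepsilon>0$;
\item[(b)] depth $O(d\log n/\log\log n)$ and size $O(n\log^{2}n)$;
\item[(c)] depth $O(d\log(2n/d))$ and size $O(n\log n)$.
\end{enumerate}
The monotone circuits in $\C(n,d)$ have monotone universal circuits with the
same bounds.
\end{cor}

\begin{proof}
Take $\ell=\lceil\log(2n/d)/s\rceil$. Then $\ell\leq\lceil\log n\rceil\leq d$
and $2^{\ell}\leq4(n/d)^{1/s}$. Apply Theorem~\ref{thm:upper} and
Proposition~\ref{prop:templates}(a). The three special cases are
$s=\max\{1,2/\varepsilon\}$, $s=\log n/\log\log n$ and $s=\log(2n/d)$.
\end{proof}

\section{Monotone case}
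\label{sec:monotone}

We now show that the factor $n^{1/s}$ in Corollary~\ref{cor:upper} is of the
right order, even when only OR-circuits have to be simulated.

\begin{thm}
\label{thm:lower}
Let $s\geq1$, and let $H$ be a template with $N$ nodes and depth at most
$s\log n$. If $H$ monotonically supports every OR-circuit in
$\C(n,\lceil\log n\rceil)$, then
\[
N=\Omega\bigl(n^{1+1/(200s)}/\log^{3}n\bigr),
\]
where the implied constant is absolute.
\end{thm}

\begin{cor}
\label{cor:tight}
There are constants $s_{0},c>0$ such that the following holds for all large
$n$ and all $s_{0}\leq s\leq c\log n/\log\log n$. Among the monotone circuits
of depth at most $s\log n$ that are universal for the monotone circuits in
$\C(n,\lceil\log n\rceil)$, the smallest has size $n^{1+\Theta(1/s)}$.
\end{cor}

\begin{proof}
The upper bound is Corollary~\ref{cor:upper}. The lower bound follows from
Proposition~\ref{prop:templates}(b) and Theorem~\ref{thm:lower}, applied with
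$2s$ in place of $s$. For $c$ small enough, the logarithmic factors are
absorbed in the exponent.
\end{proof}

\begin{rem}
\label{rem:barrier}
Suppose that a universal circuit is built from switches and programmable
gates, and that it evaluates the gates of the simulated circuit, each possibly
many times. Then it labels all its gates monotonically when it simulates an
OR-circuit, so Theorem~\ref{thm:lower} applies to it. Extending the theorem to
arbitrary circuits is a different matter. The function $(x,C)\mapsto C(x)$ on
$\C(n,\lceil\log n\rceil)$ is computable in polynomial time and has
$O(n\log n)$ input bits, and every circuit computing it is universal. An
extension would therefore give a superlinear lower bound for an explicit
function against circuits of logarithmic depth, which is a long-standing open
problem~\cite{Val77}.
\end{rem}

We turn to the proof of Theorem~\ref{thm:lower}. From now on $n$ is
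sufficiently large, and we set
\[
m=\lfloor n/\log n\rfloor,\qquad
d=\lfloor\tfrac{1}{10}\log m\rfloor,\qquad
L=\tfrac{2}{5}\log m.
\]

\begin{defn}[Random layered circuit, descent, clean output]
The circuit $G$ has \emph{layers} $V_{0},\dots,V_{d}$, of $m$ nodes each. The
layer $V_{0}$ consists of the first $m$ inputs, and $V_{d}$ consists of the
outputs. For $1\leq t\leq d$ and $\sigma\in\{0,1\}$, choose independent
uniformly random bijections $a_{t,\sigma}\colon V_{t}\to V_{t-1}$. A node
$y\in V_{t}$ is the OR of $a_{t,0}(y)$ and $a_{t,1}(y)$. The pair $(y,\sigma)$
is an \emph{edge}, which joins $y$ to $a_{t,\sigma}(y)$.

A \emph{descent} is a path of edges that goes down one layer at each step. It
is specified by its top node and by a binary word. The \emph{middle edge} of a
descent of length $k\geq1$ is its $\lceil k/2\rceil$-th edge. The
\emph{leaves} of an output $v$ are the nodes of $V_{0}$ reached by descents
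from $v$.

Regard $G$ as an undirected multigraph. An output $v$ is \emph{clean} if the
nodes at distance at most $2d$ from $v$ induce a tree.
\end{defn}

After repeating some outputs, $G$ belongs to $\C(n,\lceil\log n\rceil)$. The
descents from a clean output form a complete binary tree. In particular, if a
descent is part of a descent from a clean output, then it is the only descent
between its two endpoints.

\begin{lem}
\label{lem:clean}
With probability $1-o(1)$, at least half of the outputs of $G$ are clean.
\end{lem}

\begin{proof}
Fix $v$, and reveal one at a time all the edges incident to the nodes at
distance at most $2d$ from $v$. Degrees are at most $4$, so we reveal at most
$R=4^{2d+2}=O(m^{2/5})$ edges. The other endpoint of each new edge is uniform
among at least $m-R$ nodes, and at most $R+1$ nodes have been seen before.
Hence, some edge closes a cycle with probability at most $R(R+1)/(m-R)=o(1)$.
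Markov's inequality concludes the proof.
\end{proof}

The next definition describes the short encoding that a small and shallow
template would provide. It depends on the wiring of $H$, but not on any
labeling.

\begin{defn}[Link, dense system]
Let $\pi$ be a partial map from the nodes of $H$ to the nodes of $G$. A pair
$(g,g')$ of nodes of $H$ is a \emph{link} for a descent if the descent goes
from $\pi(g)$ to $\pi(g')$, and $H$ has a path from $g'$ to $g$ with at most
$L$ arcs.

A \emph{dense system} consists of two indices $\alpha>\beta$, a non-empty set
$Z$ of nodes of $H$, a map $\pi\colon Z\to V_{\alpha}\cup V_{\beta}$, and a
family $\QQ$ of descents from $V_{\alpha}$ to $V_{\beta}$, such that:
\begin{enumerate}
\item[(i)] every descent in $\QQ$ has a link in $Z\times Z$;
\item[(ii)] the descents in $\QQ$ have pairwise distinct middle edges;
\item[(iii)] $|\QQ|\geq12|Z|$.
\end{enumerate}
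\end{defn}

\begin{lem}
\label{lem:no-dense}
Fix a template $H$ with $N\leq m^{2}$ nodes. With probability $1-o(1)$ over
$G$, there is no dense system. The $o(1)$ term does not depend on $H$.
\end{lem}

\begin{proof}
Fix $\alpha$, $\beta$ and $r=|\QQ|\geq12$. The set $Z$ and the map $\pi$ are
described by a list of $\lfloor r/12\rfloor$ pairs $(g,\pi(g))$, with
repetitions allowed. The number of such lists is at most
$(2mN)^{r/12}\leq(2m^{1/4})^{r}$.

Describe each descent of $\QQ$ by a triple, made of its link $(g,g')$ and its
binary word. Distinct descents have distinct triples. Every node of $H$ has at
most two predecessors, so there are at most $2^{L+1}$ choices for $g'$ once
$g$ is known. Thus, the number of possible triples is at most
$A=(r/12)\,2^{L+1}2^{d}\leq r\sqrt{m}/6$. The number of sets of $r$ triples is
at most $(3A/r)^{r}\leq(\sqrt{m}/2)^{r}$.

Now fix the list and the set of triples. All the middle edges start in the
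same layer $V_{t}$. Condition on all the bijections except $a_{t,0}$ and
$a_{t,1}$. For each triple, follow the first part of its word downwards from
$\pi(g)$, and the last part upwards from $\pi(g')$, using the inverse
bijections. This determines a middle edge $(y,\sigma)$ and the value that
$a_{t,\sigma}(y)$ must take. By (ii), we may assume that these $r$ edges are
distinct. A random bijection takes prescribed values at $j\leq m$ distinct
points with probability at most $(m-j)!/m!\leq(3/m)^{j}$. Hence, all the
triples describe actual descents with probability at most $(3/m)^{r}$.

By the union bound, a dense system exists with probability at most
\[
(d+1)^{2}\sum_{r\geq12}
\Bigl(2m^{1/4}\cdot\frac{\sqrt{m}}{2}\cdot\frac{3}{m}\Bigr)^{r}
=(d+1)^{2}\sum_{r\geq12}\bigl(3m^{-1/4}\bigr)^{r}=o(1).\qedhere
\]
\end{proof}

In the next three lemmas, we fix an outcome $G$ in which at least half of the
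outputs are clean, and a monotone labeling under which $H$ computes the same
function as $G$. The first lemma is the only place where monotonicity is used.

\begin{lem}[Projection onto $G$]
\label{lem:projection}
There is a partial map $\pi$, from the nodes of $H$ to the nodes of $G$, with
the following property. For every descent $P$ from a clean output $v$ to a
leaf $u$, there is a path $\gamma(P)$ in $H$ such that $\pi$ maps every node
of $\gamma(P)$ to a node of $P$, its first node to $u$, and its last node
to~$v$.
\end{lem}

\begin{proof}
For an input $u$, let $e_{u}$ be the assignment in which only $u$ is $1$. For
an output $v$ of $G$, let $z_{v}$ be the assignment in which exactly the
leaves of $v$ are $0$. Identify each node $g$ of $H$ with the monotone
function that it computes, and let
\[
X(g)=\{u\mid g(e_{u})=1\},\qquad Y(g)=\{v\mid v\text{ is clean and }g(z_{v})=0\}.
\]
If $u\in X(g)$ and $v\in Y(g)$, then $u$ is a leaf of $v$. Otherwise we would
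have $e_{u}\leq z_{v}$, which contradicts monotonicity.

Suppose that $X(g)$ and $Y(g)$ are both non-empty. For $v\in Y(g)$, let
$S_{v}$ be the smallest subtree that contains $X(g)$ in the tree of descents
from $v$. Define $\pi(g)$ as the highest node of $S_{v}$, that is, the lowest
common ancestor of $X(g)$. This does not depend on $v$. Indeed, let
$v'\in Y(g)$. Every node of $S_{v'}$ is within distance $d$ of $X(g)$, hence
within distance $2d$ of $v$. Since $v$ is clean, $S_{v}$ and $S_{v'}$ are
subtrees of one tree. Both contain $X(g)$, and both have all their degree-one
nodes in $X(g)$, so they coincide.

Now let $P$ go from a clean output $v$ to a leaf $u$. The node of $H$ that
computes the output $v$ has value $1$ on $e_{u}$ and value $0$ on $z_{v}$. If
a gate with a monotone label has these two values, then so does one of its
predecessors. Walking backwards in this way, we reach an input, which must be
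$u$. Let $\gamma(P)$ be the resulting path. Every node $g$ on it has
$u\in X(g)$ and $v\in Y(g)$. Thus, $\pi(g)$ is an ancestor of $u$ in the tree
of $v$, and so it lies on $P$. For the first node we have $X(g)=\{u\}$, so
$\pi(g)=u$. For the last node, $X(g)$ is the set of all the leaves of $v$, so
$\pi(g)=v$.
\end{proof}

We call \emph{level} of $g$ the index of the layer containing $\pi(g)$. Levels
need not vary monotonically along $\gamma(P)$, and they may jump. We show that
long jumps are rare when $H$ is small. Set
\[
J=\lceil\log(8N/m)\rceil,\qquad
\ell=3J+\lceil6\log\log m\rceil+14,\qquad
K=\lfloor d/\ell\rfloor.
\]
Note that $J\geq3$, since $N\geq n\geq m$.

\begin{lem}
\label{lem:many-links}
Suppose that $\ell\leq d$ and that $H$ has depth at most $KL$. Then there are
indices $\alpha,\beta$, with $k=\alpha-\beta>\ell-J$, and a family $\PP$ of at
least $m2^{k}/(4KJ^{2})$ descents from $V_{\alpha}$ to $V_{\beta}$, such that
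each of them has a link and is part of a descent from a clean output.
\end{lem}

\begin{proof}
Let $P$ be a uniformly random descent from $V_{d}$ to $V_{0}$. Every node
outside $V_{0}$ has two edges going down, and every node outside $V_{d}$ has
two edges going up. Hence, a fixed descent of length $j$ is part of $P$ with
probability exactly $2^{-j}/m$.

Call an arc from $g'$ to $g$ in $H$ \emph{long} if the level of $g$ exceeds
the level of $g'$ by at least $J$. Suppose that $P$ starts at a clean output
and that $\gamma(P)$ uses this arc. Then $P$ contains a descent from $\pi(g)$
to $\pi(g')$, and no other descent joins these two nodes. So, for a fixed long
arc, this event has probability at most $2^{-J}/m$. There are at most $2N$
arcs, and $2N\cdot2^{-J}/m\leq1/4$. Therefore, with probability at least
$1/2-1/4$, the descent $P$ starts at a clean output and $\gamma(P)$ has no
long arc.

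For such a $P$, traverse $\gamma(P)$ backwards, from level $d$ to level $0$.
For $0\leq i\leq K$, let $g_{i}$ be the first node encountered whose level is
at most $d-i\ell$. As there are no long arcs, the level of $g_{i}$ lies in
$(d-i\ell-J,\,d-i\ell]$. The nodes $g_{0},\dots,g_{K}$ are encountered in this
order, and $\gamma(P)$ has at most $KL$ arcs. So, for some $i<K$, the part of
$\gamma(P)$ from $g_{i+1}$ to $g_{i}$ has at most $L$ arcs. Then
$(g_{i},g_{i+1})$ is a link for the part of $P$ from $\pi(g_{i})$ to
$\pi(g_{i+1})$, which has length greater than $\ell-J$.

There are at most $KJ^{2}$ possibilities for the pair of levels of $g_{i}$ and
$g_{i+1}$. Hence, some pair $(\alpha,\beta)$ arises with probability at least
$1/(4KJ^{2})$. Let $\PP$ be the family of the descents from $V_{\alpha}$ to
$V_{\beta}$ obtained in this way. Each of them is part of $P$ with probability
$2^{-k}/m$, which gives the bound on $|\PP|$.
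\end{proof}

The descents of $\PP$ overlap heavily. We obtain distinct middle edges by
keeping only a few nodes of $H$.

\begin{lem}
\label{lem:dense}
Under the assumptions of Lemma~\ref{lem:many-links}, there is a dense system.
\end{lem}

\begin{proof}
Fix one link for each descent in $\PP$. Let $q=2^{-k/2}/8$, and put each node
of $H$ of level $\alpha$ or $\beta$ in $Z$, independently with probability
$q$. A descent of $\PP$ \emph{survives} if both nodes of its link are in $Z$.
Let $\QQ$ consist of the surviving descents whose middle edge is not the
middle edge of any other surviving descent. Conditions (i) and (ii) hold by
construction.

Fix $Q\in\PP$, and consider the other descents of $\PP$ with the same middle
edge. There are at most $2^{k}$ of them. None has the same link as $Q$,
because $Q$ is the only descent between its endpoints. Those that have the
same top node as $Q$ agree with $Q$ down to the middle edge, by the same
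uniqueness. So there are at most $2^{k/2}$ of them. Symmetrically, at most
$2^{k/2}$ of them have the same bottom node as $Q$. The links of all the
remaining ones are disjoint from the link of $Q$. Hence, given that $Q$
survives, another descent with the same middle edge survives with probability
at most
\[
2\cdot2^{k/2}q+2^{k}q^{2}=\tfrac{1}{4}+\tfrac{1}{64}<\tfrac{1}{2}.
\]
Using $N\leq2^{J}m/8$, we obtain
\[
\mathbb{E}|\QQ|\geq\frac{q^{2}|\PP|}{2}\geq\frac{m}{512KJ^{2}},\qquad
12\,\mathbb{E}|Z|\leq12qN\leq\frac{3}{16}\,2^{J-k/2}m.
\]
Since $K,J\leq d\leq\log m$ and $k>\ell-J\geq2J+6\log\log m+14$, we have
$2^{k/2}>128KJ^{2}2^{J}$. It follows that $\mathbb{E}|\QQ|>12\,\mathbb{E}|Z|$.
So some outcome has $|\QQ|>12|Z|$. In this outcome $\QQ$ is non-empty, hence
so is $Z$, and (iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The numbers $J$, $\ell$ and $K$ depend only on $n$ and $N$. We claim that
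$\ell>d/(6s)$. This is clear if $\ell>d$, so assume $\ell\leq d$. Then
$N\leq2^{J}m\leq m^{2}$. By Lemmas~\ref{lem:clean} and~\ref{lem:no-dense},
there is an outcome $G$ in which at least half of the outputs are clean and
there is no dense system. Since $H$ supports $G$ monotonically,
Lemma~\ref{lem:dense} implies that the depth of $H$ exceeds $KL$. For large
$n$ we have $\log m\geq0.9\log n$, so
\[
s\log n>KL\geq\frac{d}{2\ell}\cdot\frac{2}{5}\log m\geq\frac{d\log n}{6\ell},
\]
and the claim follows.

For large $n$ we also have $d\geq(\log n)/11$. By the definitions of $\ell$
and $m$,
\[
\frac{\log n}{66s}<\ell\leq3\log\frac{N}{n}+9\log\log n+O(1).
\]
Therefore $N=\Omega(n^{1+1/(198s)}/\log^{3}n)$.
\end{proof}

\appendix

\section{Proof of the existence of connectors}
\label{sec:apx}

We use the following result of Bene\v{s} and Waksman~\cite{Ben65,Wak68}. For
every power of two $r\geq2$, there is a network with $r$ inputs and $r$
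outputs, made of $O(r\log r)$ exchange elements in $2\log r-1$ layers, which
realizes every permutation of its inputs. The settings of the elements can be
computed in polynomial time. An exchange element either swaps its two wires or
leaves them in place, so it can be built from two switches.

\begin{proof}[Proof of Proposition~\ref{prop:connector}]
By padding, assume that $r$ is a power of two. The connector consists of a
permutation network, followed by $\log r$ copying layers, followed by a second
permutation network. In the copying layer $t$, for $t=0,\dots,\log r-1$, each
position $j>2^{t}$ has a switch that chooses between the previous values at
positions $j$ and $j-2^{t}$. The other positions keep their values. The bounds
on size and depth are immediate.

Given $f$, split $\{1,\dots,r\}$ into intervals, with one interval of length
$|f^{-1}(i)|$ for each $i$ in the image of $f$. Set the first permutation
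network so that it sends input $i$ to the first position of its interval. Call
\emph{offset} of a position its distance from the first position of its
interval. In layer $t$, the positions with offset in $[2^{t},2^{t+1})$ copy
from $2^{t}$ positions earlier, and all the others keep their values. By
induction, after layer $t$, every position with offset less than $2^{t+1}$
holds the input associated with its interval. Thus, after the last layer,
there are exactly $|f^{-1}(i)|$ copies of each input $i$. The second
permutation network sends them to the outputs in $f^{-1}(i)$.
\end{proof}

\end{document}
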